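# Nakajima's operators and tautological classes on an arbitrary surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all of Nakajima's creation and annihilation operators on products of tautological classes, for the Hilbert scheme of points on any smooth surface. The formula for the $m$-th operator uses at most three residues, whatever $m$ is. We also give a torus equivariant version to all orders, and a K-theoretic version for every slope.

## 1. Introduction

The cohomology of the Hilbert schemes of points $S^{[n]}$ on a smooth projective complex surface has two standard descriptions. Summed over $n$, it is a Fock space for the operators $\mathfrak q_{\pm m}$ of Nakajima and Grojnowski [Nak, Gro]. For fixed $n$, it is generated as a ring by the tautological classes $P_k(\alpha)$, $\alpha\in H^*(S)$ [LQW1]. Here $P_k=P_k(1)$ is the $k$-th power sum of the Chern roots of the tautological bundle.

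Nakajima asked how his operators act on the characteristic classes of that bundle [Nak, Question 9.6]. For the affine plane, Koncki and Zielenkiewicz [KZ] found the answer
$$\mathfrak q_m\Big(\prod_{i=1}^lP_{\lambda_i}\Big)=(-1)^{m-1}\sum_{A\subseteq\{1,\dots,l\}}(-m)^{|A|}\,(l(A)+m)\,P_{l(A)+m-1}\prod_{i\notin A}P_{\lambda_i},\tag{1.1}$$
where $l(A)=\sum_{i\in A}\lambda_i$. This formula is nonequivariant. Their closed formulas in K-theory, and for a one-dimensional torus, concern $m=1$.

In general, the closest earlier results are Neguţ's. He writes the operators as $m$-fold iterated residues, whose kernel has a factor for each pair of variables. See [Ne1, Ne2] for the plane with its full torus, and [Ne4, Proposition 5.12] and [MN] for projective surfaces. Mellit, Minets, Schiffmann and Vasserot [MMSV] describe the operators of length one by vertex operators, from which $\mathfrak q_m$ is obtained by $m-1$ commutators. The opposite problem is to express tautological classes through Nakajima's operators. It was treated in [Leh, LQW2], and the terms involving the canonical class were recently found by Li and Shi [LS].

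We sum Neguţ's residues and obtain the analogue of (1.1) for every surface. Let $\omega$ be the canonical bundle, $K=c_1(\omega)$ and $e=c_2(S)$. Let $\mathcal I$ be the K-theory class of the universal ideal sheaf, and put
$$Y^+(z)=\sum_{k\ge0}c_k(\mathcal I^\vee\otimes\omega)\,z^{1-k},\qquad Y^-(z)=\sum_{k\ge0}c_k(-\mathcal I)\,z^{-1-k}.$$
With $z_{ji}=z_j-z_i$, define
$$\Theta_a=\frac1a,\qquad \Theta_{a,b}=-\frac{K}{b\,z_{21}^2}+\frac{K^2-be}{b\,z_{21}^3},\qquad \Theta_{a,b,c}=\frac{K^2}{z_{21}^2}\Big(\frac{a}{2bc\,z_{31}^2}+\frac1{c\,z_{32}^2}\Big).$$

**Theorem (6.2).** *For every smooth quasi-projective surface $S$ and every $m\ge1$, the following holds in $H^*(S^{[n\pm m]}\times S;\mathbb Q)$:*
$$\mathfrak q_{\pm m}\Big(\prod_{i=1}^lP_{\lambda_i}(\alpha_i)\Big)=(-1)^{m-1}\sum_{r=1}^3\ \sum_{\substack{m_1+\dots+m_r=m\\ m_j\ge1}}\operatorname{Res}\ \Theta_{m_1,\dots,m_r}\prod_{j=1}^rY^\pm(z_j)^{m_j}\prod_{i=1}^l\Big(P_{\lambda_i}(\alpha_i)\mp\alpha_i\sum_{j=1}^rm_j(\pm z_j)^{\lambda_i}\Big).\tag{1.2}$$

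For projective $S$ this determines the operators on all of the cohomology. Formula (1.1) comes from the term $r=1$. One might hope that a single residue always suffices. This is true when $K=0$ (Corollary 6.4), but the underlying universal identity cannot be written with fewer than three (Proposition A.1).

Formula (1.2) is the beginning of an exact equivariant formula, which is a sum over graphs (Theorem 6.1). It holds for any torus action, in particular for the full torus of the plane. Each order in $K$ and $e$ is given by a finite list of graphs that does not depend on $m$, although the whole class still involves graphs with up to $m$ vertices. Theorem 7.1 gives both formulas in K-theory, for the generators of the elliptic Hall algebra of every finite slope.

Our main tool is the Wiener–Hopf factorization, in the algebraic form used by Baxter [Bax] and Atkinson [Atk] for Spitzer's identity [Spi]. That identity evaluates Neguţ's residue when $K=e=0$. We show that it extends to a formula containing all the corrections.

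Sections 2 and 3 fix notation. Section 4 derives Neguţ's formula in the form we need, and Section 5 sums it. Sections 6 and 7 contain the results in cohomology and K-theory. The appendix treats the number of residues.

## 2. Laurent series, residues and graphs

Let $R$ be a commutative $\mathbb Q$-algebra with two chosen elements $K,e$. For $\phi\in R((z^{-1}))$, let $\phi_+$ be its polynomial part and $\phi_-=\phi-\phi_+$.

In several variables we compute in $R((z_1^{-1}))\cdots((z_r^{-1}))$. Thus rational functions of $z_{ji}$, for $i<j$, are expanded in $z_j^{-1}$. The symbol $\operatorname{Res}$ denotes the coefficient of $(z_1\cdots z_r)^{-1}$. We have
$$\operatorname{Res}_{z_2}\frac{\phi(z_2)}{z_{21}^{p+1}}=\frac{\phi_+^{(p)}(z_1)}{p!},\qquad \operatorname{Res}_{z_2}\frac{\phi(z_2)}{z_{21}+K}=\phi_+(z_1-K).\tag{2.1}$$

Fix $\eta\in R((z^{-1}))$. Put $w(z)=-e/(z^2+Kz+e)$ and
$$Q_m(\eta)=\operatorname{Res}\ \frac{\eta(z_1)\cdots\eta(z_m)}{\prod_{i<m}(z_{i+1,i}+K)}\prod_{i<j}\big(1+w(z_{ji})\big).\tag{2.2}$$
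We use three power series in a further variable $u$:
$$L=\sum_{k\ge1}\frac{u^k\eta^k}{k},\qquad N=\sum_{k\ge1}u^k\eta^k,\qquad \rho(z)=\exp\big(L_+(z-K)-L_+(z)\big).\tag{2.3}$$

**Definition 2.1.** A *graph* is a simple graph $\Gamma$ on the vertex set $\{1,\dots,r\}$, for some $r\ge1$. Put $\delta_i=1$ if the vertex $i$ is isolated, and $\delta_i=0$ otherwise. The *weight* of $\Gamma$ is
$$W_\Gamma=\operatorname{Res}\ \prod_{i=1}^rN(z_i)\prod_{\substack{i<j\\ ij\in\Gamma}}w(z_{ji})\ \prod_{i<r}\Big(\frac{\rho(z_i)}{z_{i+1,i}+K}-\frac{\delta_i}{z_{i+1,i}}\Big)\cdot\big(\rho(z_r)-\delta_r\big).$$

**Remark 2.2.** Suppose that $\Gamma$ has $a$ isolated vertices and $b$ edges. Then $r\le a+2b$. Since $\rho\equiv1$ modulo $K$, the weight $W_\Gamma$ is divisible by $u^rK^ae^b$.

## 3. Hilbert scheme of points on a surface

From now on $S$ is a smooth connected quasi-projective complex surface with an action of a torus $T$, possibly trivial. Cohomology and K-theory have rational coefficients. We omit pullbacks along projections from the notation.

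### 3.1. Tautological classes

The universal subscheme $\mathcal Z\subset S^{[n]}\times S$ is finite over $S^{[n]}$. For $k\ge0$ and $\alpha\in H_T^*(S)$, put
$$P_k(\alpha)=k!\ \mathrm{pr}_*\Big(\big[\operatorname{ch}(\mathcal O_{\mathcal Z})\operatorname{td}(S)\big]_{k+2}\cdot\alpha\Big)\in H^*_T(S^{[n]}),$$
where the Chern character is taken with supports in $\mathcal Z$. By Grothendieck–Riemann–Roch, $P_k(1)=k!\operatorname{ch}_k(\mathcal V_n)$ for the tautological bundle $\mathcal V_n=\mathrm{pr}_*\mathcal O_{\mathcal Z}$.

### 3.2. Nakajima operators

Fix a sign $\pm$ and put $n'=n\pm m$. Let $Z_{n,n'}\subset S^{[n]}\times S^{[n']}\times S$ consist of pairs of nested subschemes together with the single point $x$ at which they differ. It is proper over $S^{[n']}\times S$.

This set has dimension $n+n'+1$, and exactly one component has that dimension. At a general point of this component, the smaller subscheme avoids $x$ and the larger is curvilinear at $x$ [Nak, Chapter 8], [Leh, Section 1]. The component defines the correspondence
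$$\mathfrak q_{\pm m}:H_T^*(S^{[n]})\to H_T^*(S^{[n']}\times S).$$

For projective $S$, the usual operators $\mathfrak q_{\pm m}(\gamma)$ are obtained by multiplying by $\gamma\in H^*_T(S)$ and integrating over $S$. Many authors also multiply $\mathfrak q_{-m}$ by $(-1)^m$. For the plane one integrates by localization, as in Section 6.3.

Fix integers $\lambda_1,\dots,\lambda_l\ge0$ and homogeneous classes $\alpha_1,\dots,\alpha_l$. Adjoin supercommuting variables $s_i$, with $s_i^2=0$ and with the parity of $\alpha_i$. On every Hilbert scheme put
$$\mathbf P=\prod_{i=1}^l\big(1+s_iP_{\lambda_i}(\alpha_i)\big),$$
and on $S^{[n']}\times S$ put
$$\eta(z)=Y^\pm(z)\prod_{i=1}^l\big(1\mp s_i\alpha_i(\pm z)^{\lambda_i}\big).\tag{3.1}$$
We apply Section 2 with $R$ the even part of $H_T^*(S^{[n']}\times S)[s_1,\dots,s_l]$.

## 4. Pushforward from the flag Hilbert scheme

The result and the method of this section are due to Neguţ [Ne1, Ne2, Ne4]; see also [MN]. We include a proof to fix the signs and to cover our setting.

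**Proposition 4.1.** *We have $\mathfrak q_{\pm m}(\mathbf P)=(-1)^{m-1}\,\mathbf P\cdot Q_m(\eta)$.*

On each $S^{[k]}\times S$, choose an equivariant locally free resolution $0\to\mathcal W\to\mathcal U\to\mathcal I\to0$. Define
$$(\mathcal E\to\mathcal F)=\begin{cases}\mathcal W\otimes\omega^{-1}\to\mathcal U\otimes\omega^{-1}&\text{for the sign }+,\\ \mathcal U^\vee\to\mathcal W^\vee&\text{for the sign }-.\end{cases}$$
For a bundle $\mathcal G$ with Chern roots $y_i$, write $Y_{\mathcal G}(z)=\prod(z-y_i)$. Then $Y^\pm=Y_{\mathcal F}/Y_{\mathcal E}$.

We use the standard description of the nested Hilbert schemes [Ne3, Section 2]. The scheme of lines in $\mathcal E$ that map to zero in $\mathcal F$ is $S^{[k-1,k]}$ for the sign $+$, and $S^{[k,k+1]}$ for the sign $-$. The universal line is $\mathcal Q^{\pm1}$, where the fibre of $\mathcal Q$ is the quotient of the two ideals.

Let $\mathrm{Fl}_j$ parametrize a point $x$ and a chain of ideals $I_0,\dots,I_j$, with $I_0\in S^{[n']}$ and with consecutive quotients of length one at $x$. The chain is increasing for the sign $+$ and decreasing for the sign $-$. Its scheme structure is that of the iterated fibre product of nested Hilbert schemes.

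Let $\mathcal Q_j$ be the $j$-th quotient line bundle, and put $\mathcal L_j=\mathcal Q_j^{\pm1}$ and $\ell_j=c_1(\mathcal L_j)$. Let $\mathcal E_j\to\mathcal F_j$ be the pullback of $\mathcal E\to\mathcal F$ along $(I_j,x)$.

For $j\ge1$, the description above, used with the opposite sign, gives a surjection $\mathcal F_j\to\mathcal L_j\otimes\omega^{-1}$ that kills the image of $\mathcal E_j$. Let $\mathcal F_j'$ be its kernel, and put $\mathcal F'_0=\mathcal F_0$. Then $\mathrm{Fl}_{j+1}$ is the zero scheme of a section of $\mathcal L_{j+1}^\vee\otimes\mathcal F'_j$ on the bundle of lines $\mathbb P(\mathcal E_j)\to\mathrm{Fl}_j$. Starting from $\mathrm{Fl}_0=S^{[n']}\times S$, localized Euler classes define virtual classes $[\mathrm{Fl}_j]$.

**Lemma 4.2.** *The pushforward of $[\mathrm{Fl}_m]$ to $Z_{n,n'}$ is the cycle defining $\mathfrak q_{\pm m}$.*

*Proof.* We have $\operatorname{rk}\mathcal F-\operatorname{rk}\mathcal E=\pm1$, so the virtual dimension is $2n'+1\mp m=n+n'+1$. It remains to find the multiplicity of the top-dimensional component.

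There is exactly one chain over its general point. Near this chain, the part of the subschemes away from $x$ splits off as a smooth factor. In suitable local coordinates $a,b$, the remaining part of length $j$ has ideal $(f_j(a),\,b-g_j(a))$, where $f_j$ is monic of degree $j$ and $\deg g_j<j$. The equations of $\mathrm{Fl}_m$ are
$$f_j=(a-a(x))f_{j-1},\qquad g_j\equiv g_{j-1}\bmod f_{j-1},\qquad b(x)=g_j(a(x)).$$
They leave $a(x)$ and $g_m$ free and determine everything else. So $\mathrm{Fl}_m$ is smooth of the expected dimension there, and the multiplicity is one. ∎

*Proof of Proposition 4.1.* On $\mathrm{Fl}_j\times S$, the ideals $\mathcal I_{j-1}$ and $\mathcal I_j$ differ by $\mathcal Q_j$ tensored with the structure sheaf of the graph of $x$. This has two consequences.

First, by Grothendieck–Riemann–Roch, passing from $I_{j-1}$ to $I_j$ changes $P_k(\alpha)$ by $\mp\alpha(\pm\ell_j)^k$. Hence the pullback of $\mathbf P$ from $S^{[n]}$ to $\mathrm{Fl}_m$ is
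$$\mathbf P\cdot\prod_{j=1}^m\prod_{i=1}^l\big(1\mp s_i\alpha_i(\pm\ell_j)^{\lambda_i}\big),\tag{4.1}$$
where the first factor now comes from $S^{[n']}$.

Second, derived restriction to the graph of $x$ gives, for both signs,
$$\mathcal F_j-\mathcal E_j=\mathcal F_{j-1}-\mathcal E_{j-1}+\mathcal L_j\,(1-T_S+\omega^{-1}).\tag{4.2}$$
Since $1+w(z)=z(z+K)/(z^2+Kz+e)$, it follows that
$$Y_{\mathcal F_j}(z)/Y_{\mathcal E_j}(z)=Y^\pm(z)\prod_{i\le j}\big(1+w(z-\ell_i)\big).$$

Let $\phi$ be a polynomial. The pushforward of $\phi(\ell_{j+1})$ from $\mathbb P(\mathcal E_j)$ is $(-1)^{\operatorname{rk}\mathcal E_j-1}\operatorname{Res}\phi/Y_{\mathcal E_j}$. The Euler class of $\mathcal L_{j+1}^\vee\otimes\mathcal F_j'$ is $(-1)^{\operatorname{rk}\mathcal F'_j}Y_{\mathcal F'_j}(\ell_{j+1})$. Therefore $\phi(\ell_{j+1})\cap[\mathrm{Fl}_{j+1}]$ pushes forward to
$$\operatorname{Res}_z\Big(\phi(z)\,Y^\pm(z)\prod_{i\le j}\big(1+w(z-\ell_i)\big)\cdot\frac{-1}{z-\ell_j+K}\Big)\cap[\mathrm{Fl}_j],$$
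where the last fraction is absent for $j=0$. This residue is again a polynomial in $\ell_1,\dots,\ell_j$. Apply the formula to (4.1) for $j=m-1,\dots,0$, and use Lemma 4.2. ∎

## 5. Wiener–Hopf factorization

This section is purely algebraic.

**Theorem 5.1.** *For all $R,K,e,\eta$ as in Section 2,*
$$\sum_{m\ge1}u^mQ_m(\eta)=\operatorname{Res}L+\sum_\Gamma W_\Gamma .$$

The sum is finite in each degree in $u$, by Remark 2.2. We state the key lemma in a form that also applies to K-theory.

Let $\mathcal A=\mathcal A_+\oplus\mathcal A_-$ be an associative $R$-algebra. Assume that both summands are $R$-submodules closed under multiplication, and that $1\in\mathcal A_+$. Write $\Pi\phi=\phi_+$ for the projection to $\mathcal A_+$. Let $\eta$ be an element such that all $\eta^k$ and $(\eta^k)_+$ are central. Define $L$ and $N$ by (2.3), and put $g=\exp(L_+)$.

For an $R[[u]]$-linear map $B:\mathcal A_+[[u]]\to u\mathcal A[[u]]$, put
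$$\langle B\rangle=\sum_{r\ge1}B(\Pi B)^{r-1}(1).$$
This is the unique solution $\Phi$ of the equation $\Phi=B(1+\Phi_+)$.

**Lemma 5.2.** *Let $M:\mathcal A_+\to\mathcal A$ be $R$-linear, and let $B=N\,(g^{-1}Mg-1)$. Then*
$$1-\langle u\eta M\rangle_-=\exp(-L_-)\,\big(1-\langle B\rangle_-\big).$$

*Proof.* Put $\Phi=\langle u\eta M\rangle$, and write $1+\Phi_+=gH$ with $H\in\mathcal A_+[[u]]$. Then
$$gH-u\eta M(gH)=1-\Phi_-.$$
Multiply by $\exp(L_-)=(1+N)g^{-1}$. Since $(1+N)u\eta=N$, we obtain
$$H-BH=\exp(L_-)(1-\Phi_-).$$
The right-hand side lies in $1+\mathcal A_-[[u]]$, so $H=1+(BH)_+$. Hence $BH=\langle B\rangle$, and the left-hand side equals $1-\langle B\rangle_-$. ∎

For $M=1$ we have $B=0$, and the lemma is Spitzer's identity.

*Proof of Theorem 5.1.* Expand the product $\prod_{i<j}(1+w(z_{ji}))$ in (2.2) as a sum over graphs on $\{1,\dots,m\}$. Define the *core* of a graph by deleting its isolated vertices and renumbering the others in order. We compare the two sides one core at a time, assigning $\operatorname{Res}L$ to the empty core.

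Fix a core with $c\ge0$ vertices. Expand the product of its edge factors into terms $v_1(z_1)\cdots v_c(z_c)$. Only finitely many of these terms contribute to any given residue, so we may treat them separately.

Let $X_1,\dots,X_c$ be free noncommuting variables. Take $\mathcal A=R((z^{-1}))\langle X_1,\dots,X_c\rangle$, decomposed as in Section 2. Put
$$\sigma\phi(z)=\phi(z-K),\qquad M=\Big(1+\sum_{k=1}^cX_kv_k\Big)\sigma.$$
By (2.1), the contribution of our term to $\sum u^mQ_m(\eta)$, summed over all graphs with the given core, is the coefficient of $X_1\cdots X_c$ in $\operatorname{Res}\langle u\eta M\rangle$. Indeed, that coefficient places $v_1,\dots,v_c$, in this order, at all possible positions of the chain $\eta\sigma\Pi\eta\sigma\Pi\cdots\eta$.

The residue vanishes on $\mathcal A_+$ and on $\mathcal A_-\cdot\mathcal A_-$. Lemma 5.2 therefore gives
$$\operatorname{Res}\langle u\eta M\rangle=\operatorname{Res}L+\operatorname{Res}\langle B\rangle.\tag{5.1}$$
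Since $g^{-1}\sigma g=\rho\sigma$, we have
$$B=N(\rho\sigma-1)+\sum_{k=1}^cX_kv_k\,N\rho\sigma.$$
To extract $X_1\cdots X_c$ from $B(\Pi B)^{r-1}(1)$, we choose $c$ of the $r$ positions and put $v_kN\rho\sigma$ at the $k$-th chosen one. The other positions carry $N(\rho\sigma-1)$. Such a choice is a graph $\Gamma$ on $r$ vertices with the given core. By (2.1), the resulting residue is the contribution of our term to $W_\Gamma$. ∎

## 6. Formula for Nakajima's operators

### 6.1. Equivariant cohomology

Proposition 4.1, Theorem 5.1 and Remark 2.2 give the following.

**Theorem 6.1.** *Let $\eta$ be given by (3.1). In $T$-equivariant cohomology,*
$$\mathfrak q_{\pm m}(\mathbf P)=(-1)^{m-1}\,\mathbf P\cdot[u^m]\Big(\operatorname{Res}L+\sum_\Gamma W_\Gamma\Big).$$
*Only graphs with at most $m$ vertices contribute. A graph with $a$ isolated vertices and $b$ edges contributes a multiple of $K^ae^b$.*

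### 6.2. Nonequivariant cohomology

**Theorem 6.2.** *If $T$ is trivial, then (1.2) holds.*

*Proof.* Now $K^3=Ke=e^2=0$. By Remark 2.2 only three graphs remain: one vertex, two isolated vertices, and one edge.

Put $\partial=d/dz$ and $y=\partial L_+$. Then
$$\rho\sigma=g^{-1}\exp(-K\partial)\,g=\exp\big(-K(\partial+y)\big).$$
Hence the three weights are
$$\operatorname{Res}N\Big(-Ky+\frac{K^2}2(\partial y+y^2)\Big),\qquad K^2\operatorname{Res}N(\partial+y)(Ny)_+,\qquad -\frac e2\operatorname{Res}N\,\partial^2N_+.\tag{6.1}$$
Every series $\phi$ satisfies $\operatorname{Res}\phi\phi_+=\frac12\operatorname{Res}\phi^2$. Using this for $\phi=Ny$, we get
$$\sum_mu^mQ_m=\operatorname{Res}\Big(L-KNy+K^2\Big(\frac{N\partial y}2+\frac{(N+N^2)y^2}2+N\partial(Ny)_+\Big)-\frac e2N\partial^2N_+\Big).\tag{6.2}$$
We have $N+N^2=\sum_aa\,u^a\eta^a$ and $y=\sum_bu^b\,\partial(\eta^b)_+/b$. By (2.1), the coefficient of $u^m$ in (6.2) is
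$$Q_m(\eta)=\sum_{r=1}^3\ \sum_{m_1+\dots+m_r=m}\operatorname{Res}\ \Theta_{m_1,\dots,m_r}\prod_{j=1}^r\eta(z_j)^{m_j}.\tag{6.3}$$
Finally, since $s_i^2=0$,
$$\mathbf P\prod_j\eta(z_j)^{m_j}=\prod_jY^\pm(z_j)^{m_j}\prod_i\Big(1+s_i\Big(P_{\lambda_i}(\alpha_i)\mp\alpha_i\sum_jm_j(\pm z_j)^{\lambda_i}\Big)\Big).$$
Compare the coefficients of $s_1\cdots s_l$ in Proposition 4.1. The signs coming from odd classes are the same on both sides. ∎

The coefficients of $(Y^+)^a$ and $(Y^-)^a$ are the Chern classes of $a\,\mathcal I^\vee\otimes\omega$ and $-a\,\mathcal I$. So (2.1) turns each residue in (1.2) into a finite sum in which every term contains at most three such Chern classes. For $l=0$ and the sign $+$, we obtain the class of the locus $\{(\xi,x):\operatorname{length}_x\xi\ge m\}$.

The Chern polynomial of $\mathcal V_n$ is $c_t(\mathcal V_n)=\exp\big(-\sum_{k\ge1}(-t)^kP_k/k\big)$. By linearity, (1.2) answers Nakajima's question for every surface.

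**Corollary 6.3.** *As power series in $t$,*
$$\mathfrak q_{\pm m}\big(c_t(\mathcal V_n)\big)=(-1)^{m-1}c_t(\mathcal V_{n\pm m})\sum_{r=1}^3\ \sum_{m_1+\dots+m_r=m}\operatorname{Res}\ \Theta_{m_1,\dots,m_r}\prod_{j=1}^r\Big(\frac{Y^\pm(z_j)}{(1\pm tz_j)^{\pm1}}\Big)^{m_j}.$$

**Corollary 6.4.** *If $T$ is trivial and $K=0$, then*
$$\mathfrak q_{\pm m}(\mathbf P)=(-1)^{m-1}\,\mathbf P\cdot\operatorname{Res}\Big(\frac{\eta^m}m+\frac{m^3-m}{24}\,e\,\eta^{m-2}(\partial\eta)^2\Big).$$

*Proof.* Integration by parts gives $\operatorname{Res}N\partial^2N_+=-\frac12\operatorname{Res}(\partial N)^2$. Substitute this and $\partial N=u\,\partial\eta/(1-u\eta)^2$ in (6.2). ∎

This special case is the counterpart of Frobenius' classical residue formula for the characters of the symmetric group on a cycle.

**Example 6.5.** Let us compute $\mathfrak q_{-3}(P_1^4)$ for $n=3$. Here $Y^-=1/z$. The compositions $(3)$, $(1,2)$, $(2,1)$ and $(1,1,1)$ contribute $0$, $8K^2-16e$, $11K^2-11e$ and $20K^2$. The total is $39K^2-27e$.

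As a check, the punctual Hilbert scheme of three points is the cone over a twisted cubic. Localization on it gives $3h_2(3t_1,3t_2,t_1+t_2)$, where $h_2$ is the complete symmetric polynomial, $t_1+t_2=K$ and $t_1t_2=e$. This is the same class.

### 6.3. The affine plane

Let $S=\mathbb A^2$, and let the coordinate functions have weights $t_1,t_2$. Then $K=t_1+t_2$, $e=t_1t_2$, and
$$Y^+(z)=(z+K)\prod_i\Big(1+\frac e{(z-x_i)(z-x_i+K)}\Big),$$
where the $x_i$ are the Chern roots of $\mathcal V_{n+m}$. The equivariant cohomology is a free module over that of a point, and integration over $S$ is division by $e$. Thus Theorem 6.1, divided by $e$, gives the usual creation operators for the full torus.

To recover (1.1), restrict to the subtorus where $K=0$ and work modulo $e^2$. Graphs with an isolated vertex, or with at least two edges, have weight zero. The remaining graph has weight $-\frac e2\operatorname{Res}N\partial^2N_+$. This vanishes too, because $\eta$ is a polynomial modulo $e$. Only $\operatorname{Res}L$ is left. We have
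$$(Y^+)^m\equiv z^m\Big(1+me\sum_{k\ge0}(k+1)P_kz^{-k-2}\Big),$$
and so $\frac1m\operatorname{Res}z^d(Y^+)^m\equiv e\,(d+m)P_{d+m-1}$ for $d\ge0$. Dividing by $e$ and forgetting the torus gives (1.1).

## 7. Transition to K-theory

The Koszul complexes of the sections in Section 4 define a virtual structure sheaf $\mathcal O^{\rm vir}$ on $\mathrm{Fl}_m$. Let $p$ and $\pi$ be the maps from $\mathrm{Fl}_m$ to $S^{[n]}$ and to $S^{[n']}\times S$. For $d\in\mathbb Z$, put
$$\mathfrak q^{\mathrm K}_{\pm m,d}(\beta)=\pi_*\big(\mathcal O^{\rm vir}\otimes\mathcal L_1^{d_1}\cdots\mathcal L_m^{d_m}\otimes p^*\beta\big),\qquad d_i=\Big\lfloor\frac{id}m\Big\rfloor-\Big\lfloor\frac{(i-1)d}m\Big\rfloor.$$
Up to normalization and indexing, these are Neguţ's operators for the generators of the elliptic Hall algebra [Ne4, Ne5]. The paper [KZ] treats $\mathfrak q^{\mathrm K}_{1,d}$ on the plane. To compare with its K-theoretic formulas, replace $\mathcal Q$ and $\mathcal V$ by their duals.

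For $k\in\mathbb Z$ and $\alpha\in\mathrm K_T(S)$, let $\mathcal P_k(\alpha)=\psi^k\,\mathrm{pr}_*(\mathcal O_{\mathcal Z}\otimes\alpha)$, where $\psi^k$ is the Adams operator. In this section $\mathbf P=\prod_i(1+s_i\mathcal P_{\lambda_i}(\alpha_i))$, with commuting variables $s_i$ of square zero.

Fix $n'$ and a slope $\theta=d_0/m_0$ in lowest terms, with $m_0\ge1$. Let $R$ be $\mathrm K_T(S^{[n']}\times S)$ with the $s_i$ and a root $\omega^{1/m_0}$ adjoined. We use the algebra of pairs of expansions at $0$ and at $\infty$:
$$\mathcal A=R((z^{1/m_0}))\times R((z^{-1/m_0})),$$
$$\mathcal A_+=R[z^{\pm1/m_0}],\qquad \mathcal A_-=z^{1/m_0}R[[z^{1/m_0}]]\times R[[z^{-1/m_0}]].$$
Here $\mathcal A_+$ is embedded diagonally. Thus $\phi_+$ consists of the terms of exponent $\le0$ at $0$ and the terms of exponent $>0$ at $\infty$.

Let $\oint\phi$ be the constant term at $0$ minus the constant term at $\infty$. In several variables it is applied first to the variable with the largest index. Expanding the geometric series gives
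$$\oint_{z_2}\frac{\phi(z_2)}{1-(z_2/z_1)^{1/m_0}}=\phi_+(z_1).\tag{7.1}$$
If $\phi$ has integer exponents, the power $1/m_0$ may be omitted.

Write $\Omega$ for the cotangent bundle of $S$. Put $\epsilon=1-\Omega+\omega$ and $\sigma z^s=\omega^{-s}z^s$, and define
$$\eta=z^\theta\,\frac{\Lambda_{-z}\mathcal F^\vee}{\Lambda_{-z}\mathcal E^\vee}\prod_i\big(1\mp s_i\psi^{\lambda_i}(\alpha_i)z^{\pm\lambda_i}\big),\qquad w^{\mathrm K}(x)=\frac{-\epsilon x}{1-\Omega x+\omega x^2}.$$
Let $L$ and $N$ be as in (2.3), and let $\rho=\exp(\sigma L_+-L_+)$. Define $W^{\mathrm K}_\Gamma$ by making the following replacements in Definition 2.1:
$$\operatorname{Res}\mapsto\oint,\qquad w(z_{ji})\mapsto w^{\mathrm K}(z_j/z_i),$$
$$z_{i+1,i}+K\mapsto1-(\omega z_{i+1}/z_i)^{1/m_0},\qquad z_{i+1,i}\mapsto1-(z_{i+1}/z_i)^{1/m_0}.$$

**Theorem 7.1.** *In $R[[u]]$ we have*
$$\mathbf P+\sum_{k\ge1}\omega^{k(m_0-1)/2}\,u^{km_0}\,\mathfrak q^{\mathrm K}_{\pm km_0,\,kd_0}(\mathbf P)=\mathbf P\cdot\exp\Big(\oint L\Big)\Big(1+\sum_\Gamma W^{\mathrm K}_\Gamma\Big).\tag{7.2}$$
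*Suppose that $T$ is trivial. Put $\varkappa=\log\omega$ and take $\omega^{1/m_0}=\exp(\varkappa/m_0)$. Then the right-hand side equals*
$$\mathbf P\cdot\exp\oint\Big(L-\varkappa Ny+\varkappa^2\Big(\frac{NDy}2+\frac{(N+N^2)y^2}2+ND(Ny)_+\Big)-\epsilon\,ND_2N_+\Big),\tag{7.3}$$
*where $Dz^s=sz^s$, $\ D_2z^s=\binom{\lceil s\rceil}2z^s$ and $y=DL_+$.*

The factor $\exp\oint L$ is an analogue of Bizley's formula for lattice paths below a line [Biz].

*Proof.* **Step 1: pushforward.** Let $m=km_0$ and $d=kd_0$. For a Laurent polynomial $\phi$, the pushforward of $\phi(\mathcal L_{j+1})$ from $\mathbb P(\mathcal E_j)$ is $\oint\phi/\Lambda_{-z}\mathcal E_j^\vee$. The Koszul complex contributes the factor $\Lambda_{-z}(\mathcal F_j')^\vee$. For $j\ge1$ this equals $\Lambda_{-z}\mathcal F_j^\vee/(1-\omega z/\mathcal L_j)$.

By (4.2), passing from $j-1$ to $j$ multiplies $\Lambda_{-z}\mathcal F^\vee/\Lambda_{-z}\mathcal E^\vee$ by $1+w^{\mathrm K}(z/\mathcal L_j)$. It changes $\mathcal P_\lambda(\alpha)$ by $\mp\psi^\lambda(\alpha)\mathcal L_j^{\pm\lambda}$. As in Proposition 4.1, we obtain
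$$\mathfrak q^{\mathrm K}_{\pm m,d}(\mathbf P)=\mathbf P\oint\frac{\prod_iz_i^{d_i-\theta}\eta(z_i)}{\prod_{i<m}(1-\omega z_{i+1}/z_i)}\prod_{i<j}\big(1+w^{\mathrm K}(z_j/z_i)\big).$$

**Step 2: removing the floors.** Put $\theta_i=\lfloor(i-1)\theta\rfloor-(i-1)\theta\in(-1,0]$. Then
$$d_i-\theta=\theta_{i+1}-\theta_i,\qquad\theta_1=\theta_{m+1}=0,\qquad\sum_{i=1}^m\theta_i=-\frac{k(m_0-1)}2.$$
If $\phi$ has integer exponents and $s\in(-1,0]$, then $(z^s\phi)_+=z^s\phi_+$, and hence $z^s\sigma\Pi\phi=\omega^s\sigma\Pi(z^s\phi)$. Apply this with $s=\theta_{i+1}$ to the integration over $z_{i+1}$, for every $i<m$. By (7.1),
$$\omega^{k(m_0-1)/2}\,\mathfrak q^{\mathrm K}_{\pm m,d}(\mathbf P)=\mathbf P\oint\frac{\prod_i\eta(z_i)}{\prod_{i<m}\big(1-(\omega z_{i+1}/z_i)^{1/m_0}\big)}\prod_{i<j}\big(1+w^{\mathrm K}(z_j/z_i)\big).$$
The right-hand side makes sense for all $m$. It vanishes unless $m_0$ divides $m$, because all total degrees lie in $m\theta+\mathbb Z$.

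**Step 3: summation.** Repeat the proof of Theorem 5.1, with (7.1) in place of (2.1). The factors $v_k$ now lie in the product ring $\mathcal A$, which records whether a variable is expanded at $0$ or at $\infty$. Only (5.1) changes. The constant term at $\infty$ is multiplicative on $1+\mathcal A_-$, and it sends $1-\phi_-$ to $1+\oint\phi$. So Lemma 5.2 gives
$$1+\oint\langle u\eta M\rangle=\exp\Big(\oint L\Big)\Big(1+\oint\langle B\rangle\Big).$$
This proves (7.2).

**Step 4: trivial torus.** Now $\varkappa^3=\varkappa\epsilon=\epsilon^2=0$, so the same three graphs remain. Since $\sigma=\exp(-\varkappa D)$, the first two weights are those of (6.1), with $\oint,\varkappa,D$ in place of $\operatorname{Res},K,\partial$.

For the edge we have $w^{\mathrm K}(x)=-\epsilon x/(1-x)^2$, so its weight is
$$-\epsilon\oint N\sum_{h\ge1}h\,\Big(z^{-h}\big((z^h,0)N\big)_++z^h\big((0,z^{-h})N\big)_+\Big).$$
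A term $z^s$ of $N_+$ occurs in the inner sum for $1\le h\le-s$ if $s\le0$, and for $1\le h<s$ if $s>0$. In both cases these $h$ add up to $\binom{\lceil s\rceil}2$. Thus the weight is $-\epsilon\oint ND_2N_+$.

Finally, $\oint\phi_-^2=-(\oint\phi)^2$, and therefore
$$\oint\phi\phi_+=\frac12\oint\phi^2+\frac12\Big(\oint\phi\Big)^2.$$
Use this for $\phi=Ny$. The additional term $\frac12\varkappa^2(\oint Ny)^2$ is exactly the quadratic term in the exponential of the corrections in (7.3). All higher terms of that exponential vanish. ∎

**Example 7.2.** Take the sign $-$, with $n'=0$, $l=0$ and $\theta=-2/3$. Then $\eta=z^{-2/3}/(1-z)$. The coefficient of $u^3$ in (7.3) is $2+3\varkappa+\frac52\varkappa^2-\epsilon=\omega\,\Omega$. Hence $\mathfrak q^{\mathrm K}_{-3,-2}(1)=\Omega$. This is the rational $q,t$-Catalan number $q+t$, evaluated at the Chern roots of $\Omega$.

## Appendix A. The number of residues

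Call a functional of $\eta$ a *double residue* if it is a finite $\mathbb Q$-linear combination of expressions
$$\operatorname{Res}\ G_1(z_1)\,G_2(z_2)\,z_{21}^{-p},\qquad p\ge1,$$
where $G_1,G_2$ are monomials in $z^{\pm1},\eta,\partial\eta,\partial^2\eta,\dots$. Single residues are the case $G_2=1$, $p=1$.

**Proposition A.1.** *For $m\ge3$, the coefficient of $K^2$ in (6.3) is not equal to a double residue identically in $R$ and $\eta$.*

This is a statement about the universal identity. On a particular surface a shorter formula may exist, as in Corollary 6.4.

*Proof.* Take $\eta=z\prod_{i=1}^3(1+s_iz^{k_i})$, with $s_i^2=0$ and $k_1+k_2+k_3=1-m$. The coefficient of $s_1s_2s_3$ in a functional is a function of $(k_1,k_2,k_3)$ on this plane. Call such a function *simple* if, whenever all $|k_i|$ are large, it equals $f_0+\sum_if_i\,\mathbf 1_{k_i>0}$ for fixed polynomials $f_0,\dots,f_3$. A simple function jumps by the same polynomial across the two halves of the line $k_1=0$.

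On our plane, every partial sum of the $k_i$ is either constant or equal to some $\pm k_i$ plus a constant. By (2.1), double residues therefore give simple functions. This covers the terms of (6.3) with $r\le2$.

Write $x^+=\max(x,0)$. For $j_1+j_2+j_3=1$, formula (2.1) gives
$$\operatorname{Res}\frac{z_1^{j_1}z_2^{j_2}z_3^{j_3}}{z_{21}^2z_{31}^2}=j_2^+j_3^+,\qquad\operatorname{Res}\frac{z_1^{j_1}z_2^{j_2}z_3^{j_3}}{z_{21}^2z_{32}^2}=(-j_1)^+j_3^+.$$
Consider the term of (6.3) indexed by $(a,b,c)$. The contributions in which some variable receives none of the $s_i$ depend on at most one $k_i$, and are simple. The others sum to
$$\sum_{\tau\in\Sigma_3}\Big(\frac{a^2}2(b+k_{\tau(2)})^++ab\,(-a-k_{\tau(1)})^+\Big)(c+k_{\tau(3)})^+.$$
Since $(-x)^+=x^+-x$, the quadratic part of this expression is, up to a simple function,
$$(a^2+2ab)\sum_{i<j}k_i^+k_j^+.$$
Across $k_1=0$, the last sum jumps by $k_1k_2$ where $k_2>0>k_3$, and by $k_1k_3$ where $k_3>0>k_2$. These polynomials have different quadratic parts on the plane. The coefficients $a^2+2ab$ are positive, and at least one composition $(a,b,c)$ exists because $m\ge3$. So the total is not simple. ∎
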